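\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lh}{\mathscr L_h}
\newcommand{\tO}{\widetilde O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Magnetic tunneling between non-circular obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
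We prove a semiclassical tunneling formula for the Neumann Laplacian with constant magnetic field outside analytic obstacles which have no symmetry. The exponential rate is a magnetic flux through a complex lens, bounded by the complexifications of the two boundaries. It is corrected at the scales $h^{-1/2}$ and $h^{-1/4}$, and the prefactor is explicit. For a lattice of obstacles we obtain an anisotropic Harper operator with sharp coefficients, and hence the order of magnitude of the width of the lowest band. The geometric assumptions are open conditions, which we verify for explicit deformations of discs. The main step is a WKB description of the one-obstacle ground state at complex boundary points, at a fixed distance from the real boundary.
\end{abstract}
\maketitle

\section{Main results}

\subsection{Introduction}

We study the bottom of the spectrum of
\[ \Lh=(-ih\nabla-A)^2,\qquad A(x)=\tfrac B2(-x_2,x_1),\qquad B>0, \]
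in the complement $\Omega_V$ of a family $(K_\alpha)_{\alpha\in V}$ of disjoint congruent obstacles. An \emph{obstacle} is a compact subset of $\R^2$ bounded by a real-analytic Jordan curve. The magnetic Neumann realization is denoted by $\Lh^V$. As $h\to0$, each obstacle binds states along its boundary, and these states interact through exponentially small terms. Our purpose is to compute these terms without assuming that the obstacles are radial.

Tunneling between potential wells is well understood when the magnetic field is absent or weak \cite{HS84,HS87}. For other fields, asymptotic formulas are known in three situations. In the first, the particle tunnels along a curve \cite{AA,BHR,FHK}. In the second, the wells are radial, so that special functions are available \cite{FSW22,FMR,HK,M}. The third is the setting of \cite{FGMR}, where the wells are minima of a mildly varying, partially analytic field with two reflection symmetries.

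Much less is known for non-radial wells separated by a region of constant field. Tunneling can then vanish \cite{BFG,FSWa}. Lower bounds have been proved for a small field parameter, outside exceptional sets of couplings \cite{FSWb} or of large distances \cite{FKSW}, but they do not give an asymptotic formula.

For obstacles, the problem goes back to Frank \cite{F}. He showed that the lowest band of a lattice of obstacles is exponentially thin, with a bound that is not sharp. Fournais and Morin \cite{FM} treated discs, and pointed out that the non-radial case is not understood.

\medskip
The decay of the eigenfunctions does not determine the interaction, because the interaction is an oscillatory integral whose stationary point is not real. We show that this point is an intersection of the two complexified boundaries, and we compute the ground state there. To our knowledge, this gives the first asymptotic tunneling formula across a constant, non-weak field for wells without symmetry.

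The idea that complex intersections of classical orbits govern tunneling is familiar in physics \cite{W}, and the action in \cite{FGMR} is also a complex flux. We use the boundary integral equation for magnetic billiards \cite{HoS}, complex translations in the spirit of \cite{CT}, and the progressive paths of complex WKB theory \cite{O}. The Landau Green function was used to represent hopping coefficients in \cite{FKSW,FSW22}.

\subsection{The single obstacle}

We use the small parameters
\[ \hbar=(h/B)^{1/2},\qquad \eps=\hbar^{1/2}, \]
and write $\tO(X)$ for a quantity which is $O(h^{-N}X)$ for some $N$. Let $\Theta_0\in(0,1)$ be the de Gennes constant, $\xi_0=\sqrt{\Theta_0}$, $\delta_0=(1-\Theta_0)/2$, and
\begin{equation}\label{eq.f}
f(x)=e^{-x^2/2}\int_0^\infty e^{-q^2/4-xq}q^{\delta_0-1}\dd q,\qquad C_1=\frac{f(-\xi_0)^2}{3\int_{-\xi_0}^\infty f^2}.
\end{equation}

Let $K$ be an obstacle with perimeter $P$. We denote by $\gamma$ its counterclockwise arclength parametrization, by $\nu$ the unit normal pointing out of $K$, and by $k$ the curvature, which is positive for a disc. The products $x\cdot y$ and $x\wedge y=x_1y_2-x_2y_1$ are extended bilinearly to $\mathbb C^2$. Set
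\[ z=\gamma\cdot(1,i),\qquad \tilde z=\gamma\cdot(1,-i),\qquad \chi(s)=\frac12\int_0^s\gamma\wedge\gamma', \]
\[ \Psi_K(s',s)=\frac12\int_{s'}^s\big(\tilde z(\sigma)-\tilde z(s')\big)z'(\sigma)\,\dd\sigma . \]
For real arguments, $\Re\Psi_K=\frac14|\gamma(s)-\gamma(s')|^2$.

\begin{definition}
The \emph{width} $\tau(K)$ is the supremum of the $\tau$ such that $\gamma$ is holomorphic near the strip $|\Im s|\le\tau$, and $\Re\Psi_K(s',s)>0$ in this strip whenever $s-s'\in\R\setminus P\Z$.
\end{definition}

Since $\Psi_K\sim\frac14(s-s')^2$ near the diagonal, every obstacle has positive width. Discs have infinite width. The next assumption holds for a generic obstacle.

\begin{assumption}\label{ass}
The curvature has a unique minimum $k_0$, located at $s=0$, and $k''(0)>0$.
\end{assumption}

We then define
\begin{equation}\label{eq.Q}
Q=\frac{k-k_0}{3\xi_0},\qquad \omega=\sqrt{Q''(0)/2},\qquad \beta=\frac{k-k_0}{18\Theta_0}+\frac{C_1k_0}{2\xi_0}.
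\end{equation}
Near $s=0$, let $\varphi$ and $b$ be the holomorphic functions given by
\begin{equation}\label{eq.phib}
(\varphi')^2=Q,\qquad \varphi(s)\sim\frac{\omega s^2}2,\qquad b(s)=\exp\int_0^s\Big(i\beta+\frac{\omega-\varphi''}{2\varphi'}\Big).
\end{equation}
They extend to the real interval $(-P,P)$.

\begin{definition}\label{def.acc}
A point of the strip $|\Im s|<\tau(K)$ is \emph{accessible} if, modulo $P$, it is the end of a piecewise $C^1$ path in this strip with the following properties.
\begin{enumerate}
\item The path starts at a real point $s_0$ with $0<|s_0|<P$ and $2\varphi(s_0)<\int_0^P\sqrt Q$.
\item $Q$ does not vanish on the path, and the derivative of $\Re\varphi$ along it is bounded above by a negative constant.
\end{enumerate}
Here and below, $\varphi$ and $b$ are continued along the path, and the point is identified with its end.
\end{definition}

The \emph{amplitude} $a$ of a function $\Phi$ on $\partial K$ is defined by
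\begin{equation}\label{eq.a}
\Phi(\gamma(s))=e^{i\chi(s)/\hbar^2+i\xi_0s/\hbar}\,a(s).
\end{equation}

\begin{theorem}[Single obstacle]\label{thm.single}
Let $K$ satisfy Assumption \ref{ass}, and let $\tau<\tau(K)$. For small $h$, the lowest eigenvalue of $\Lh$ outside $K$ is simple and satisfies
\[ \mu_1=Bh\big(\Theta_0+C_1k_0\hbar+3C_1\xi_0\omega\hbar^{3/2}+O(\hbar^{7/4})\big). \]
The rest of the spectrum lies above $\mu_1+ch^{7/4}$ for some $c>0$. The amplitude of the normalized ground state is holomorphic on $|\Im s|\le\tau$. For a suitable choice of phase, at every accessible point,
\begin{equation}\label{eq.WKB}
a(s)=(3C_1)^{1/2}(\omega/\pi)^{1/4}\,\hbar^{-5/8}\,b(s)\,e^{-\varphi(s)/\eps}\,(1+o(1)).
\end{equation}
\end{theorem}

For bounded domains, the eigenvalue expansion is due to Fournais and Helffer \cite{FH06}, and the WKB approximation on the real boundary is in \cite{BHR}. The new point is \eqref{eq.WKB} at complex $s$.

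\subsection{Tunneling between two obstacles}

Let $K_1,K_2$ be disjoint obstacles at distance $d$, with normalized one-obstacle ground states $\Phi_1,\Phi_2$. Write $\nabla_A=\nabla-iA/h$ and $\cN=\nu\cdot\nabla_A$. The \emph{interaction coefficient} is
\begin{equation}\label{eq.w}
w=-h^2\int_{\partial K_2}(\cN\Phi_1)\,\overline{\Phi_2}\,\dd s .
\end{equation}
Let $\mathcal M$ be the set of $(s,t)$ with $|\Im s|<\tau(K_1)$ and $|\Im t|<\tau(K_2)$, taken modulo the perimeters. Define
\[ Z=z_2(t)-z_1(s),\qquad \tilde Z=\tilde z_2(t)-\tilde z_1(s),\qquad \mathcal W=\{(s,t)\in\mathcal M:\ \Re Z>0,\ \Re\tilde Z>0\}, \]
\[ \Psi(s,t)=\tfrac14Z\tilde Z-\tfrac i2\gamma_1(s)\wedge\gamma_2(t)-i\chi_1(s)+i\chi_2(t). \]
The function $\Re\Psi$ is single-valued on $\mathcal M$, and
\begin{equation}\label{eq.dPsi}
\dd\Psi=\tfrac12\big(\tilde Z\,\dd z_2-Z\,\dd\tilde z_1\big).
\end{equation}
Thus the critical points of $\Psi$ are the intersections of the complexified boundaries. The next definition selects the one that contributes. We may first rotate the plane, and we think of $K_1$ as lying to the left of $K_2$.

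\begin{definition}\label{def.cross}
A point $\zeta_*=(s_*,t_*)\in\mathcal M$ with $\gamma_1(s_*)=\gamma_2(t_*)$ is an \emph{admissible crossing} if the following holds.
\begin{enumerate}
\item The complex normals $\nu_1=-iz_1'(s_*)$ and $\nu_2=-iz_2'(t_*)$ satisfy $|\arg\nu_1|<\frac\pi4$, $|\arg(-\nu_2)|<\frac\pi4$, and $\varrho:=-\nu_2/\nu_1\neq1$.
\item The real torus lies in $\mathcal W$, and it is homotopic within $\mathcal W\cup\{\zeta_*\}$ to a smooth map $\Lambda:\mathbb T^2\to\mathcal W\cup\{\zeta_*\}$ such that $\Re\Psi\circ\Lambda$ has a unique global minimum $x_*$. This minimum is non-degenerate, and $\Lambda(x_*)=\zeta_*$.
\end{enumerate}
\end{definition}

To such a crossing we attach
\[ S_0=B\Re\Psi(\zeta_*)=B\Im\big(\chi_1(s_*)-\chi_2(t_*)\big),\qquad S_1=\sqrt{B\Theta_0}\,\Im(t_*-s_*), \]
\begin{equation}\label{eq.I}
I(\varrho)=\frac{f'(\xi_0)^2}{2^{\delta_0}\Gamma(\delta_0)}\,\frac{\varrho^{\delta_0}}{\sqrt{1-\varrho^2}}\,\exp\Big(-\Theta_0\frac{1+\varrho}{1-\varrho}\Big).
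\end{equation}
Consider the complex lens whose boundary runs from $\gamma_1(\bar s_*)$ to $\gamma_1(s_*)$ on the first curve, and returns on the second. Then $2iS_0=\oint A\cdot\dd x$ is the magnetic flux through this lens. Similarly, $S_1$ measures its imaginary perimeter, and $\varrho$ its complex angle.

\begin{theorem}[Two obstacles]\label{thm.two}
Let $K_1,K_2$ be congruent obstacles satisfying Assumption \ref{ass}, with an admissible crossing $(s_*,t_*)$. Assume that $s_*$ is accessible for $K_1$ and that $\bar t_*$ is accessible for $K_2$. Set
\[ S_2=B^{1/4}\Re\big(\varphi_1(s_*)+\varphi_2(\bar t_*)\big),\qquad
\mathcal C=3C_1B^{5/8}\sqrt{\omega/\pi}\;\big|I(\varrho)\,b_1(s_*)\,b_2(\bar t_*)\big|>0 . \]
\begin{enumerate}
\item As $h\to0$,
\begin{equation}\label{eq.main}
|w|=\mathcal C\,h^{11/8}\exp\Big(-\frac{S_0}{h}+\frac{S_1}{h^{1/2}}-\frac{S_2}{h^{1/4}}\Big)(1+o(1)).
\end{equation}
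\item If moreover $S_0<Bd^2/2$, the two lowest eigenvalues of $\Lh^{\{1,2\}}$ are simple for small $h$, and
\[ \lambda_2-\lambda_1=2|w|\,(1+o(1)). \]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Without the accessibility assumption, the proof still gives the upper bound $|w|\le\exp(-S_0/h+S_1/h^{1/2}+Ch^{-1/4})$.

\medskip
\noindent\textbf{Remark.} Proposition \ref{prop.w}, from which \eqref{eq.main} is deduced, also applies to two discs with centers at distance $L$. In that case $S_0-\sqrt h\,S_1$ is the action $S_h(L)$ of \cite{FM}, and $|w|$ is of order $h^{3/2}e^{-S_h(L)/h}$. The November 2024 version of \cite{FM} has the power $h$ instead of $h^{3/2}$. The difference comes from the term $Bx_2/2$ of the covariant derivative. It is left out of the boundary integral there, and it cancels the leading term at the saddle point.

\subsection{Periodic obstacles}

Let $V=\Z e_1+\Z e_2$ be a lattice such that the obstacles $K_\alpha=K+\alpha$ are disjoint. Let $d$ be their minimal distance, and let $d'$ be the minimal distance from $K$ to the $K_\alpha$ with $\alpha\notin\{0,\pm e_1,\pm e_2\}$. On $\ell^2(V)$ we define
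\[ (\mathbf X_j)_{\beta\alpha}=e^{\frac{iB}{2h}\alpha\wedge\beta}\,\mathbf 1_{\beta-\alpha=\pm e_j},\qquad j=1,2. \]

\begin{theorem}[Obstacles on a lattice]\label{thm.lattice}
Assume that both pairs $(K,K+e_j)$ satisfy the assumptions of Theorem \ref{thm.two}(1), with coefficients $w_j$ and actions
\[ S_0^{(j)}<S_{\rm err}:=\min\big(Bd^2/2,\,Bd'^2/4\big). \]
There is $c>0$ such that, for small $h$, the part of $\Lh^V$ below $\mu_1+ch^{7/4}$ is unitarily equivalent to
\[ \mu_1+|w_1|\mathbf X_1+|w_2|\mathbf X_2+\tO(e^{-S_{\rm err}/h}), \]
where $|w_1|$ and $|w_2|$ are given by \eqref{eq.main}. The diameter of its spectrum lies between $(4-o(1))\max_j|w_j|$ and $(8+o(1))\max_j|w_j|$.
\end{theorem}

This is the sharp form of the bound of \cite{F} for these obstacles. The effective operator is Harper's operator with flux $B\,e_1\wedge e_2/(2\pi h)$ and coupling $|w_2/w_1|$. For discs on a square lattice the coupling has the critical value $1$. It is exponentially large or small as soon as $S_0^{(1)}\ne S_0^{(2)}$.

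\subsection{Obstacles satisfying the assumptions}

Let $K(\eta_1,\eta_2)$ be the rounded triangle with support function
\[ \theta\mapsto R-\eta_1\Big(\frac{\cos3\theta}8+\frac{\eta_2\cos2\theta}3\Big). \]

\begin{theorem}\label{thm.ex}
The assumptions of Theorems \ref{thm.two} and \ref{thm.lattice} are stable under small analytic perturbations of the obstacle, in the sense of Appendix \ref{app.geo}, and of the positions. Let $L\ge\frac92R$. For $\eta_2>0$ small enough, and then $\eta_1>0$ small enough, they hold in the following cases.
\begin{enumerate}
\item Two copies of $K(\eta_1,\eta_2)$ with centers at distance $L$, such that in each copy the direction of the other center is within $\pi/4$ of one of the angles $\theta\in\{0,\pm2\pi/3\}$.
\item The lattice $V=L\Z^2$, with the obstacle $K(\eta_1,\eta_2)$ rotated by $\pi/12$.
\end{enumerate}
\end{theorem}

These parameters do not depend on $h$. We thus obtain a non-empty open set of obstacles, most of which have no symmetry. The distances allowed in \cite{FM} were $L>6R$ for two discs and $L>25R$ for a lattice.

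\medskip
\noindent\textbf{Remark.} Theorems \ref{thm.two} and \ref{thm.lattice} involve no smallness parameter, but we verify their assumptions only for the deformations of discs above. We do not obtain the splitting for almost touching obstacles. Some restriction at large distances is necessary. Indeed, one always has $|w|=\tO(e^{-Bd^2/4h})$, by \eqref{eq.decay} below. On the other hand, for two distant ellipses with semi-axes $R_1>R_2$ and aligned major axes, the lens gives $S_0\sim\frac{R_2}{R_1}Bd^2/4$.

\subsection{Organization of the paper}

Section \ref{sec.single} proves Theorem \ref{thm.single}. Section \ref{sec.red} reduces an arbitrary configuration of obstacles to an interaction matrix. Theorems \ref{thm.two} and \ref{thm.lattice} are deduced in Section \ref{sec.proofs}. The computations are in the appendices: the boundary kernel in Appendix \ref{app.kernel}, the interaction coefficient in Appendix \ref{app.w}, and the proof of Theorem \ref{thm.ex} in Appendix \ref{app.geo}.

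\section{The single obstacle operator}\label{sec.single}

\subsection{The boundary equation}

We work with $H=(Bh)^{-1}\Lh=-\hbar^2\nabla_A^2$, and with energies $E=1-2\delta\in[0,\frac{1+\Theta_0}2]$. The spectrum outside one obstacle is discrete below the Landau level $E=1$. In the whole plane, $\hbar^2(H-E)^{-1}$ has the kernel \cite{HoS}
\[ G(x,y)=e^{-ix\wedge y/2\hbar^2}g(\rho),\qquad \rho=\frac{(x-y)\cdot(x-y)}{\hbar^2},\qquad g(\rho)=\frac{e^{-\rho/4}}{4\pi}U(\rho/2), \]
where $U(x)=\int_0^\infty e^{-xr}r^{\delta-1}(1+r)^{-\delta}\dd r$.

If $\Phi$ is a Neumann eigenfunction outside $K$ with energy $E$, Green's formula gives
\begin{equation}\label{eq.DL}
\Phi(x)=\int_{\partial K}\overline{\cN}_yG(x,y)\,\Phi(y)\,\dd s(y).
\end{equation}
The right-hand side vanishes inside $K$. The kernel is
\[ \overline{\cN}_yG=\hbar^{-2}e^{-ix\wedge y/2\hbar^2}\Big(\tfrac i2(x-y)\cdot\gamma'\,g(\rho)-2(x-y)\cdot\nu\,g'(\rho)\Big), \]
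with $\gamma'$ and $\nu$ evaluated at $y$.

The amplitude $a$ of $\Phi$ belongs to the space $L^2_\vartheta$ of locally square integrable functions with $a(s+P)=e^{i\vartheta}a(s)$, where $\vartheta\in\R$ depends on $h$. Norms are taken over one period. By \eqref{eq.DL}, $a\neq0$, and for $r=\operatorname{dist}(x,K)\ge\hbar$,
\begin{equation}\label{eq.decay}
|\Phi(x)|+|\nabla_A\Phi(x)|\le C\hbar^{-N}(1+r)^Ne^{-r^2/4\hbar^2}\|a\|.
\end{equation}

Let $x$ tend to the boundary in \eqref{eq.DL}. The jump relation for double layer potentials gives $Ta=0$, where
\begin{equation}\label{eq.T}
Ta(s)=a(s)-\int_{|u|\le P/2\hbar}\kappa(s,u)\,e^{-i\xi_0u}\,a(s-\hbar u)\,\dd u,
\end{equation}
\[ \kappa(s,u)=\hbar^{-1}e^{-i\mathcal A/\hbar^2}\big(i(x-y)\cdot\gamma'(s')\,g(\rho)-4(x-y)\cdot\nu(s')\,g'(\rho)\big). \]
Here $s'=s-\hbar u$, $x=\gamma(s)$, $y=\gamma(s')$, and $\mathcal A=\chi(s)-\chi(s')-\frac12y\wedge x$. Differentiating in $s$ shows that
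\begin{equation}\label{eq.PsiK}
\tfrac14\hbar^2\rho+i\mathcal A=\Psi_K(s',s).
\end{equation}
The next lemma is proved in Appendix \ref{app.kernel}. We write $\hat\kappa(\xi)=\int\kappa(u)e^{-i\xi u}\dd u$, $\eta=\xi-\xi_0$ and $e=E-\Theta_0$.

\begin{lemma}\label{lem.kernel}
Let $\tau<\tau(K)$.
\begin{enumerate}
\item The kernel $\kappa$ is holomorphic and $P$-periodic in $s$ for $|\Im s|\le\tau$. Uniformly there,
\[ \kappa(s,u)=\kappa_0(u)+\hbar k(s)\kappa_1(u)+O(\hbar^2e^{-cu^2}), \]
where $\kappa_0$, $\kappa_1$ and their derivatives in $E$ are $O(e^{-cu^2})$.
\item The symbols $p=1-\hat\kappa_0$ and $p_1=-\hat\kappa_1$ are real, and $p\ge c\min(1,\eta^2)+c(\Theta_0-E)$ for $E\le\Theta_0$.
\item Give weight $1$ to $\eta$, and weight $2$ to $e$ and $\hbar$. There are constants $g_0>0$ and $c_1$ such that, up to terms of weight at least $4$ in the Taylor expansion,
\[ p+\hbar kp_1\equiv2g_0(1+c_1\eta)\Big(\xi_0\eta^2+\frac{\hbar k}3-\frac e{3C_1}\Big)+2g_0\Big(\frac{\eta^3}3-e\eta\Big). \]
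Here $g_0=\int g(u^2)e^{-i\xi_0u}\dd u$ at $E=\Theta_0$.
\end{enumerate}
\end{lemma}

\subsection{A differential equation in the complex strip}

The equation $Ta=0$ is not local. We now show that it implies a second order differential equation, with an error controlled by the size of $a$ at the same point. This is what allows us to follow $a$ where it is exponentially large or small. Set
\[ D=\eps\partial_s,\qquad m=|a|+|Da|,\qquad \cE=\frac{E-\Theta_0-C_1k_0\hbar}{3C_1\xi_0\hbar}. \]
Assumption \ref{ass} is not needed in this subsection, where $k_0=\min k$.

\begin{proposition}\label{prop.ode}
Let $\tau<\tau(K)$ and $C_0>0$. There is $C$ such that, for small $h$, the amplitude of any eigenfunction with $|E-\Theta_0|\le C_0\hbar$ is holomorphic on $\Sigma=\{|\Im s|\le\tau\}$. For $s,s'\in\Sigma$ it satisfies
\begin{equation}\label{eq.m}
e^{-C/\eps}\|a\|\le m(s)\le e^{C/\eps}\|a\|,\qquad m(s')\le e^{C|s-s'|/\eps}m(s),
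\end{equation}
\begin{equation}\label{eq.ode}
D^2a=(Q-\cE)a+2i\eps\beta\,Da+O(\eps^2+\eps|\cE|)\,m.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|a\|=1$. Fix $\tau<\tau_1<\tau_2<\tau_3<\tau_4<\tau(K)$, and let $\Sigma_j$ be the corresponding closed strips.

1. For $\zeta\in\Sigma_4$, let $T(\zeta)$ be the operator \eqref{eq.T} on $L^2_\vartheta$ with kernel $\kappa(s+\zeta,u)$. It is holomorphic in $\zeta$, and $T(\zeta)a(\cdot+\zeta)=0$ for real $\zeta$. By Lemma \ref{lem.kernel}(1) and Schur's test,
\[ \|T(\zeta)-p(\xi_0-i\hbar\partial_s,\Theta_0)\|\le C\hbar. \]
Let $\Pi$ be the projection on the Fourier modes $e^{ins}\in L^2_\vartheta$ with $|n|>M_0/\eps$. On its range, $p\ge cM_0^2\hbar$. We fix $M_0$ large, so that $\Pi T(\zeta)\Pi$ has an inverse of norm $O(\hbar^{-1})$, while $\Pi T(\zeta)(1-\Pi)=O(\hbar)$. For real $\zeta$,
\[ \Pi a(\cdot+\zeta)=-(\Pi T(\zeta)\Pi)^{-1}\,\Pi T(\zeta)\,\big((1-\Pi)a\big)(\cdot+\zeta). \]
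The right-hand side is holomorphic on $\Sigma_4$, with norm at most $Ce^{M_0\tau_4/\eps}$. Its Fourier coefficients equal $a_ne^{in\zeta}$ for real $\zeta$, and hence for all $\zeta$. Therefore
\[ \sum_n|a_n|^2e^{2\tau_4|n|}\le Ce^{2M_0\tau_4/\eps}. \]
It follows that $a$ is holomorphic on $\Sigma_3$, with $|a|\le e^{C'/\eps}$. The equation $Ta=0$ holds there by analytic continuation.

2. For a constant $M\ge1$ to be chosen, define
\[ a^\sharp(s)=\sup_{\zeta\in\Sigma_3}e^{-M|\zeta-s|/\eps}|a(\zeta)|. \]
Then $a^\sharp(s')\le e^{M|s-s'|/\eps}a^\sharp(s)$. Cauchy's inequalities on discs of radius $\eps$ give $|D^ja|\le C_{j,M}\,a^\sharp$ on $\Sigma_2$.

We expand $a(s-\hbar u)$ to third order in \eqref{eq.T}. The remainder is $O_M(\hbar^2u^4e^{|u|})a^\sharp(s)$ when $M\eps\le1$. The moments of the kernel are the Taylor coefficients of $p+\hbar kp_1$. We may thus substitute $\eta=-i\eps D$ in Lemma \ref{lem.kernel}(3), with the coefficients written on the left. After division by $2g_0\xi_0\hbar$, and with $\tilde Q=Q-\cE$, we get on $\Sigma_2$
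\begin{equation}\label{eq.third}
(-D^2+\tilde Q)a-ic_1\eps(-D^3+\tilde QD)a+\frac{i\eps}{\xi_0}\Big(\frac{D^3}3+\frac e\hbar D\Big)a=O_M(\eps^2)\,a^\sharp .
\end{equation}
In particular $D^2a-\tilde Qa=O_M(\eps)a^\sharp$. By Cauchy's inequality again, $D^3a-\tilde QDa=O_M(\eps)a^\sharp$ on $\Sigma_1$. We insert this in \eqref{eq.third}, and use
\[ \xi_0^{-1}\big(\tilde Q/3+e/\hbar\big)=2\beta+O(\cE). \]
This gives \eqref{eq.ode} on $\Sigma_1$, with $a^\sharp$ in place of $m$.

3. It remains to compare $a^\sharp$ with $m$. Let $C_2$ be an upper bound for $1+|\tilde Q|$ on $\Sigma_1$, independent of $h$ and $M$. For small $h$ we have $|D^2a|\le C_2a^\sharp$ on $\Sigma_1$. Let $s\in\Sigma$ and $|\zeta-s|\le\ell:=\tau_1-\tau$. Integrating twice along $[s,\zeta]$,
\[ |a(\zeta)|\le\Big(1+\frac{|\zeta-s|}\eps\Big)m(s)+\frac{C_2}{M^2}e^{M|\zeta-s|/\eps}a^\sharp(s). \]
For $|\zeta-s|>\ell$ we use $|a|\le e^{C'/\eps}$. If $M^2\ge2C_2$, we obtain
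\[ a^\sharp\le2m+r\quad\text{on }\Sigma,\qquad r=e^{(C'-M\ell)/\eps}. \]
Hence $|\nabla m|\le\eps^{-1}(1+2C_2)(m+r)$. Since $m$ is periodic and $\max_\R m\ge P^{-1/2}$, Gronwall's lemma gives $m+r\ge e^{-C''/\eps}$ on $\Sigma$, with $C''$ independent of $M$. We now fix $M$ so large that $M\ell>C'+C''+1$. Then $r\le m$ and $a^\sharp\le3m$. Both \eqref{eq.m} and \eqref{eq.ode} follow.
\end{proof}

\begin{lemma}\label{lem.norm}
If $\Phi,\Phi'$ are eigenfunctions with energies $\Theta_0+O(\hbar)$ and amplitudes $a,a'$, then
\[ \langle\Phi,\Phi'\rangle=\frac{\hbar}{3C_1}\big(\langle a,a'\rangle+o(\|a\|\|a'\|)\big). \]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq.ode} by $\bar a$ and integrating gives $\|Da\|\le C\|a\|$. Thus $\|a(\cdot-\hbar u)-a\|\le C\eps|u|\|a\|$.

By \eqref{eq.decay}, it suffices to consider the points $x=\gamma(s)+\hbar n\nu(s)$ with $0<n<c/\hbar$. We remove from $\Phi(x)$ the phase in \eqref{eq.a}, and the phase $e^{in\gamma(s)\wedge\nu(s)/2\hbar}$. Then \eqref{eq.DL} becomes an integral of $e^{-i\xi_0u}a(s-\hbar u)\,\dd u$ against a kernel bounded by
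\[ C\Big(1+\frac n{n^2+u^2}\Big)e^{-c(n^2+u^2)}. \]
For fixed $(n,u)$, this kernel converges uniformly in $s$ to the half-plane kernel
\[ e^{inu/2}\big(\tfrac i2ug(n^2+u^2)-2ng'(n^2+u^2)\big),\qquad E=\Theta_0. \]
By Minkowski's inequality and dominated convergence, the function obtained is $a(s)F(n)+o(\|a\|)$ in $L^2(\dd s\,\dd n)$. Here $e^{i\xi_0s}F(n)$ is the half-plane double layer potential of $e^{i\xi_0s}$. Thus $F$ decays, solves $-F''+(n-\xi_0)^2F=\Theta_0F$, and satisfies $F(0)=1-\frac12p(\xi_0,\Theta_0)=1$. Therefore $F(n)=f(n-\xi_0)/f(-\xi_0)$, and $\int_0^\infty F^2=1/(3C_1)$.
\end{proof}

\subsection{The ground state}

\begin{proof}[Proof of Theorem \ref{thm.single}]
1. \emph{Existence.} Choose $E$ such that $\cE=2\omega\eps$. Let $\psi\in L^2_\vartheta$ be the Gaussian $e^{-\omega s^2/2\eps}$, cut off near $s=0$. By Lemma \ref{lem.kernel},
\[ T=p(\xi_0-i\hbar\partial_s)+\hbar k\,p_1(\xi_0-i\hbar\partial_s)+O(\hbar^2) \]
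in operator norm, and so $T^*=T+O(\hbar^2)$. Since $\|(\hbar\partial_s)^j\psi\|=O(\hbar^{3j/4})\|\psi\|$, we find
\[ T^*\psi=2g_0\xi_0\hbar(-D^2+Q-2\omega\eps)\psi+O(\hbar^{7/4}\|\psi\|)=-2g_0\xi_0\omega\hbar^{3/2}\psi+O(\hbar^{7/4}\|\psi\|). \]
Let $\Phi$ be the single layer potential, with kernel $G$, of the density with amplitude $\psi$. Its trace has amplitude $\hbar g_0\psi+o(\hbar\|\psi\|)$. By the jump relation, the exterior value of $\cN\Phi$ has amplitude $-\frac12T^*\psi$. Hence, outside $K$,
\[ \hbar^2\|\nabla_A\Phi\|^2-E\|\Phi\|^2=-\hbar^2\int_{\partial K}(\cN\Phi)\overline\Phi=-g_0^2\xi_0\omega\hbar^{9/2}\|\psi\|^2(1+o(1))<0. \]
So there is an eigenvalue with $\cE<2\omega\eps$.

2. \emph{Uniqueness.} Consider any eigenfunction with $\cE\le2\omega\eps$. If $E<\Theta_0-C\hbar$ with $C$ large, then $T$ is invertible by Lemma \ref{lem.kernel}(1)--(2). Thus $\cE$ is bounded and Proposition \ref{prop.ode} applies. Multiplying \eqref{eq.ode} by $\bar a$ and integrating gives first $\cE\ge-C\eps^2$, and then
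\begin{equation}\label{eq.conc}
\|Da\|^2+\langle Qa,a\rangle\le C\eps\|a\|^2 .
\end{equation}
Returning to \eqref{eq.ode}, we get $\|(-D^2+Q-\cE)a\|\le C\eps^{3/2}\|a\|$.

By the harmonic approximation \cite[Chapter 4]{DS}, the first two eigenvalues of $-D^2+Q$ on $L^2_\vartheta$ are $\omega\eps+O(\eps^{3/2})$ and $3\omega\eps+O(\eps^{3/2})$, uniformly in $\vartheta$. Hence $\cE=\omega\eps+O(\eps^{3/2})$, and $a$ is within $O(\eps^{1/2})\|a\|$ of a multiple of the ground state of $-D^2+Q$. By Lemma \ref{lem.norm}, two such eigenfunctions cannot be orthogonal. This proves the statements on the spectrum. The equation for the ground state is now
\begin{equation}\label{eq.ode2}
D^2a=(Q-\eps\omega)a+2i\eps\beta\,Da+O(\eps^{3/2})m .
\end{equation}

3. \emph{The decaying branch.} Let $0<s_2<s_1<P$ with $2\varphi(s_1)<\varphi(P)=\int_0^P\sqrt Q$. Let $0<\sigma<\min(s_2,P-s_1)$. On $[\sigma,P-\sigma]$, the functions $a_\pm=Da\pm\varphi'a$ satisfy
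\[ a_\pm'=\pm\eps^{-1}\varphi'a_\pm+O(|a_+|+|a_-|), \]
and $|a_+|+|a_-|$ is comparable to $m$. In particular, the inequality $|a_+|\ge|a_-|$ persists as $s$ increases. If it held at $s_1$, we would have
\[ c\,e^{-(\varphi(s_1)-\varphi(\sigma))/\eps}m(\sigma)\le m(s_1)\le Ce^{-(\varphi(P-\sigma)-\varphi(s_1))/\eps}m(P-\sigma). \]
By \eqref{eq.m}, $m(P-\sigma)=m(-\sigma)\le e^{2C\sigma/\eps}m(\sigma)$, with $C$ independent of $\sigma$. For $\sigma$ small and $h\to0$, this contradicts $2\varphi(s_1)<\varphi(P)$.

Thus $X=a_+/a_-$ satisfies $|X|<1$ on $[\sigma,s_1]$, and $X'=2\eps^{-1}\varphi'X+O(1)$ there. Integrating backwards from $s_1$ gives $X(s_2)=O(\eps)$. This means that $Da/a=-\varphi'+O(\eps)$ at $s_2$.

4. \emph{Propagation.} Let $a_0=be^{-\varphi/\eps}$ and $y=Da/a-Da_0/a_0$. By \eqref{eq.ode2} and \eqref{eq.phib}, as long as $|y|\le\eps^{3/4}$,
\begin{equation}\label{eq.ric}
y'=2\eps^{-1}\varphi'y+O\big(|y|+\eps^{-1}|y|^2+\eps^{1/2}\big)=2\eps^{-1}\varphi'y+O(\eps^{1/2}).
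\end{equation}
Since $m>0$, the function $a$ cannot vanish while $y$ stays bounded. We start from $y(s_2)=O(\eps)$ and integrate down to $0$. As $\varphi'(s)\ge cs$ on $[0,s_2]$, variation of constants gives
\[ |y(s)|\le C\eps\,e^{-c(s_2^2-s^2)/\eps}+\frac{C\eps^{3/2}}{s+\eps^{1/2}} . \]
This is $O(\eps)$, so the condition $|y|\le\eps^{3/4}$ persists. Since $(\log(a/a_0))'=y/\eps$, we obtain
\begin{equation}\label{eq.real}
a(s)=a(0)\,a_0(s)\big(1+O(\eps^{1/2}|\log\eps|)\big)
\end{equation}
on $[0,s_2]$. The same argument applies for $s<0$.

Now take a path as in Definition \ref{def.acc}, parametrized by its length $l$. The above applies at its initial point $s_0$. Since $\Re\varphi$ decreases at a fixed rate along the path, \eqref{eq.ric} gives $|y|\le C\eps e^{-cl/\eps}+C\eps^{3/2}$. Hence \eqref{eq.real} holds at the end of the path, and there
\begin{equation}\label{eq.ma}
m(s)\le C|a(s)|.
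\end{equation}
Finally, \eqref{eq.conc} and \eqref{eq.real} give $\|a\|^2\sim|a(0)|^2\sqrt{\pi\eps/\omega}$, whereas Lemma \ref{lem.norm} gives $\|a\|^2\sim3C_1/\hbar$. This proves \eqref{eq.WKB}.
\end{proof}

\section{Reduction to an interaction matrix}\label{sec.red}

Let $(K_\alpha)_{\alpha\in V}$ be a finite or countable family of congruent obstacles satisfying Assumption \ref{ass}, with mutual distances $d_{\alpha\beta}\ge d>0$. They have the same ground state energy $\mu_1=BhE$. This follows from magnetic translations, rotations, and reflections composed with complex conjugation. Let $\Phi_\alpha$ be the normalized ground states, extended by zero in $K_\alpha$. We set $\mathbf W_{\alpha\alpha}=0$ and, for $\alpha\neq\beta$,
\begin{equation}\label{eq.W}
\mathbf W_{\beta\alpha}=-h^2\int_{\partial K_\beta}(\cN\Phi_\alpha)\overline{\Phi_\beta}
=-h^2\int_{\partial K_\beta}\int_{\partial K_\alpha}\cN_x\overline{\cN}_yG(x,y)\,\Phi_\alpha(y)\overline{\Phi_\beta(x)} .
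\end{equation}
The second expression shows that $\mathbf W$ is Hermitian.

The reduction follows the scheme of \cite{HS84}, see also \cite{F,FM,SW}. We work with quadratic forms, so that the ground states need no cutoff.

\begin{theorem}\label{thm.red}
There is $c>0$ such that, for small $h$, the part of $\Lh^V$ below $\mu_1+ch^{7/4}$ is unitarily equivalent to an operator on $\ell^2(V)$ of the form $\mu_1+\mathbf W+\tO(e^{-Bd^2/2h})$.
\end{theorem}

\begin{proof}
Let $r=e^{-d^2/4\hbar^2}$. Let $q(\psi)=\hbar^2\|\nabla_A\psi\|^2$ on $\Omega_V$, and $\|\psi\|_q^2=q(\psi)+\|\psi\|^2$. By Theorem \ref{thm.single}, each one-obstacle operator has no spectrum in $(E,E+\Delta)$, where $\Delta=c'\hbar^{3/2}$.

The number of obstacles within distance $l$ of a given one is $O(1+l^2)$. By Schur's test, a matrix with zero diagonal and entries $\tO\big((1+d_{\alpha\beta})^Ne^{-d_{\alpha\beta}^2/4\hbar^2}\big)$ therefore has norm $\tO(r)$.

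1. Define $Jc=\sum_\alpha c_\alpha\Phi_\alpha|_{\Omega_V}$, at first for finitely supported $c$. The kernel of $G\circ G$ is $\hbar^2\partial_EG$, which has the same Gaussian decay as $G$. By \eqref{eq.DL}, the products $\langle\Phi_\alpha,\Phi_\beta\rangle_{L^2(\R^2)}$ with $\alpha\ne\beta$ form a matrix of the above type. By \eqref{eq.decay}, removing the obstacles changes the Gram matrix by $\tO(r^2)$. Hence $J^*J=1+\tO(r)$.

For $\psi$ in the form domain, Green's formula gives
\[ (q-E)(\Phi_\alpha,\psi)=-\hbar^2\sum_{\alpha'\ne\alpha}\int_{\partial K_{\alpha'}}(\cN\Phi_\alpha)\overline\psi . \]
The diamagnetic and trace inequalities give $\|\psi\|_{L^2(\partial\Omega_V)}^2\le C\hbar^{-1}\|\psi\|_q^2$. With \eqref{eq.decay} we deduce
\begin{equation}\label{eq.res}
|(q-E)(Jc,\psi)|\le\tO(r)\|c\|\|\psi\|_q,\qquad (q-E)(Jc,Jc')=\frac{\langle\mathbf Wc,c'\rangle}{Bh}+\tO(r^2)\|c\|\|c'\|.
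\end{equation}
In particular, $J$ is bounded from $\ell^2(V)$ to the form domain.

2. Take a partition of unity $\theta_\infty^2+\sum\theta_\alpha^2=1$ with bounded gradients, such that $\theta_\alpha=1$ near $K_\alpha$ and $\theta_\alpha$ is supported within distance $d/3$ of $K_\alpha$. Let $\psi\perp\operatorname{Ran}J$. We have $q(\theta_\infty\psi)\ge\|\theta_\infty\psi\|^2$, and
\[ q(\theta_\alpha\psi)\ge(E+\Delta)\|\theta_\alpha\psi\|^2-\Delta|\langle\psi,(1-\theta_\alpha)\Phi_\alpha\rangle|^2 . \]
By \eqref{eq.decay} and the Cauchy--Schwarz inequality, the last terms sum to $O(\hbar^\infty)\|\psi\|^2$. The IMS localization error is $O(\hbar^2)=o(\Delta)$. Therefore
\begin{equation}\label{eq.gap}
q(\psi)\ge(E+\tfrac34\Delta)\|\psi\|^2 .
\end{equation}

3. Let $\Pi$ be the spectral projection of $H$ on $(-\infty,E+\Delta/2)$. For $\psi=(1-\Pi)Jc$ we have
\[ c''\Delta\|\psi\|_q^2\le(q-E)(\psi,\psi)=(q-E)(Jc,\psi)\le\tO(r)\|c\|\|\psi\|_q . \]
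Thus $\|\psi\|_q=\tO(r)\|c\|$, and $\mathbf G=J^*\Pi J=1+\tO(r)$. The map $\mathbf U=\Pi J\mathbf G^{-1/2}$ is an isometry. It is onto $\operatorname{Ran}\Pi$, because a vector of $\operatorname{Ran}\Pi$ orthogonal to its range is orthogonal to $\operatorname{Ran}J$, and so vanishes by \eqref{eq.gap}. Finally, by \eqref{eq.res},
\[ \mathbf U^*(H-E)\mathbf U=\mathbf G^{-1/2}\Big(\frac{\mathbf W}{Bh}+\tO(r^2)\Big)\mathbf G^{-1/2}=\frac{\mathbf W}{Bh}+\tO(r^2).\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{thm.two} and \ref{thm.lattice}}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.two}]
By Proposition \ref{prop.w} below and \eqref{eq.ma},
\[ |w|=h^2\,|I(\varrho)\,a_1(s_*)\,a_2(\bar t_*)|\,e^{-S_0/h+S_1/\sqrt h}(1+o(1)). \]
We insert \eqref{eq.WKB} for both obstacles. Since $h^2\hbar^{-5/4}=B^{5/8}h^{11/8}$, this gives \eqref{eq.main}. By Theorem \ref{thm.red}, the two lowest eigenvalues are $\mu_1\pm|w|+\tO(e^{-Bd^2/2h})$. The error is $o(|w|)$ when $S_0<Bd^2/2$.
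\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lattice}]
We choose the ground states $\Phi_\alpha(x)=e^{\frac{iB}{2h}\alpha\wedge x}\Phi_0(x-\alpha)$. Then \eqref{eq.W} gives
\[ \mathbf W_{\beta\alpha}=e^{\frac{iB}{2h}\alpha\wedge\beta}\,\mathbf W_{\beta-\alpha,0},\qquad \mathbf W_{e_j,0}=w_j,\qquad \mathbf W_{-e_j,0}=\overline{w_j}. \]
The entries with $\beta-\alpha\notin\{\pm e_1,\pm e_2\}$ form a matrix of norm $\tO(e^{-Bd'^2/4h})$. Write $\alpha=n_1e_1+n_2e_2$. Conjugation by the multiplier $e^{i(n_1\arg w_1+n_2\arg w_2)}$ replaces $w_j$ by $|w_j|$. The first claim now follows from Theorem \ref{thm.red}.

We have $\|\mathbf X_j\|=2$, and conjugation by $(-1)^{n_j}$ changes the sign of $\mathbf X_j$ only. Hence $|w_1|\mathbf X_1+|w_2|\mathbf X_2$ has a symmetric spectrum, and its norm lies between $2\max|w_j|$ and $4\max|w_j|$. By \eqref{eq.main}, the remainder is $o(\min|w_j|)$.
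\end{proof}

\appendix

\section{Analysis of the boundary kernel}\label{app.kernel}

\begin{proof}[Proof of Lemma \ref{lem.kernel}]
1. By the definition of $\tau(K)$ and compactness, $\Re\Psi_K(s',s)\ge c\hbar^2u^2$. The same holds with $s$ and $s'$ exchanged. Since $\mathcal A$ is antisymmetric, \eqref{eq.PsiK} gives $\Re\rho\ge cu^2$. Thus $\rho$ stays in a closed sector of the right half-plane. In such a sector $U$ is holomorphic, with
\[ |U(x)|\le C(1+|\log|x||),\qquad |U^{(j)}(x)|\le C|x|^{-j}\quad(j\ge1). \]
The exponential factor in $\kappa$ is $e^{-\Psi_K/\hbar^2}$. Hence $\kappa=O(e^{-cu^2})$, which settles the range $|u|\ge\hbar^{-1/4}$ after decreasing $c$. For $|u|\le\hbar^{-1/4}$ we insert
\begin{align*}
(x-y)\cdot\gamma'(s')&=\hbar u+O(\hbar^3u^3), & (x-y)\cdot\nu(s')&=-\tfrac12k(s)\hbar^2u^2+O(\hbar^3u^3),\\
\rho&=u^2+O(\hbar^2u^4), & \mathcal A&=\tfrac1{12}k(s)\hbar^3u^3+O(\hbar^4u^4).
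\end{align*}
This gives item (1), with
\[ \kappa_0=iu\,g(u^2),\qquad \kappa_1=\tfrac1{12}u^4g(u^2)+2u^2g'(u^2). \]

2. Let $\hat g$ be the Fourier transform of $u\mapsto g(u^2)$. Then
\[ p=1+\hat g',\qquad p_1=(\xi\hat g)'-\tfrac1{12}\hat g''''. \]
Let $f_E$ be given by \eqref{eq.f} with $\delta$ in place of $\delta_0$. It is a positive solution of $-f''+x^2f=Ef$ which decays at $+\infty$. A partial Fourier transform in the Landau gauge shows that $\hat g(\xi)$ is the diagonal value of the Green function of $-\partial_x^2+x^2-E$. That is,
\[ \hat g(\xi)=\frac{f_E(\xi)f_E(-\xi)}{-f_E'(\xi)f_E(-\xi)-f_E(\xi)f_E'(-\xi)}>0, \]
where the denominator is a constant Wronskian. As a product of two solutions, $\hat g$ satisfies $\hat g'''=4(\xi^2-E)\hat g'+4\xi\hat g$. With $\mathcal R=-f_E'(-\xi)/f_E(-\xi)$, we deduce
\begin{equation}\label{eq.pp}
p=2\hat g\,\mathcal R,\qquad p_1=\tfrac23\hat g-\tfrac13(\xi^2-E)\,\partial_\xi p .
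\end{equation}
The equation for $f_E$ also gives
\begin{equation}\label{eq.R}
\partial_\xi\mathcal R=\xi^2-E-\mathcal R^2,\qquad \partial_E\mathcal R=-f_E(-\xi)^{-2}\int_{-\xi}^\infty f_E^2<0 .
\end{equation}
Now $\mathcal R(\xi,E)=0$ exactly when $E$ is the lowest Neumann eigenvalue of $-\partial_n^2+(n-\xi)^2$ on $\R_+$. The minimum over $\xi$ of this eigenvalue is $\Theta_0$, and it is attained only at $\xi_0=\sqrt{\Theta_0}$ \cite[Section 3.2]{FH}. So $\xi_0$ is the only zero of $p(\cdot,\Theta_0)$. By \eqref{eq.R},
\[ \mathcal R\equiv\xi_0\eta^2-\frac e{3C_1}+\frac{\eta^3}3-e\eta \]
up to terms of weight at least $4$. Moreover $p\to1$ as $|\xi|\to\infty$, uniformly in $E$. Together with $\partial_E\mathcal R<0$, this proves item (2).

3. The function $(\xi^2-E)\partial_\xi p$ has weight at least $2$. By \eqref{eq.pp}, $p+\hbar kp_1\equiv2\hat g\,(\mathcal R+\hbar k/3)$. Since $\hat g=g_0(1+c_1\eta)$ up to terms of weight at least $2$, item (3) follows.
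\end{proof}

\section{Estimate of the interaction coefficient}\label{app.w}

\begin{proposition}\label{prop.w}
Let $K_1,K_2$ be obstacles with an admissible crossing $(s_*,t_*)$. Let $\Phi_1,\Phi_2$ be one-obstacle eigenfunctions with energies $Bh(\Theta_0+O(\hbar))$. Then the coefficient \eqref{eq.w} satisfies
\[ |w|=h^2\,|I(\varrho)|\,e^{-S_0/h+S_1/\sqrt h}\Big(|a_1(s_*)\,a_2(\bar t_*)|+o\big(m_1(s_*)\,m_2(\bar t_*)\big)\Big). \]
\end{proposition}

\begin{proof}
1. We insert \eqref{eq.DL} in \eqref{eq.w} and use complex coordinates. We find
\begin{equation}\label{eq.wint}
w=-\frac{h^2}{\hbar^2}\iint n\Big(\frac Z\hbar,\frac{\tilde Z}\hbar\Big)\,e^{-\Psi/\hbar^2+i\xi_0(s-t)/\hbar}\,a_1(s)\,\overline{a_2(\bar t)}\;\dd s\,\dd t,
\end{equation}
where the integral is over the real torus, and
\[ n(Z,\tilde Z)=\frac1{4\pi}\Big[\nu_2\Big(\partial_Z-\frac{\tilde Z}2\Big)+\nu_2^{-1}\partial_{\tilde Z}\Big]\Big[\nu_1^{-1}\Big(\frac Z2-\partial_{\tilde Z}\Big)-\nu_1\partial_Z\Big]U\Big(\frac{Z\tilde Z}2\Big). \]
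Here $\nu_1=-iz_1'(s)$ and $\nu_2=-iz_2'(t)$ are treated as parameters. For $\Re Z>0$ and $\Re\tilde Z>0$ we have
\begin{equation}\label{eq.Lap}
U\Big(\frac{Z\tilde Z}2\Big)=\frac{2^{-\delta}}{\Gamma(\delta)}\int_0^\infty\!\!\int_0^\infty e^{-(\sigma_1Z+\sigma_2\tilde Z+\sigma_1\sigma_2)/2}(\sigma_1\sigma_2)^{\delta-1}\dd\sigma_1\dd\sigma_2 .
\end{equation}
This is checked for positive $Z,\tilde Z$ by integrating in $\sigma_1$, and it defines the continuation of the left-hand side. In particular, $n$ is holomorphic there, and polynomially bounded on $\{\Re Z\geq c,\ \Re\tilde Z\ge c\}$. By Proposition \ref{prop.ode}, the integrand of \eqref{eq.wint} is holomorphic near any given compact subset of $\mathcal W$ when $h$ is small. It is single-valued, because it is periodic for real $s,t$.

2. The kernel is singular at the saddle point $\zeta_*$, so we stop the deformation just before this point. Since $\varrho^2\ne1$, the map $F=(Z,\tilde Z)$ is a biholomorphism near $\zeta_*$. Let $\theta\ge0$ be a cutoff equal to $1$ near $\zeta_*$, with small support. The map
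\[ \zeta\mapsto F^{-1}\big(F(\zeta)+\hbar\,\theta(\zeta)(1,1)\big), \]
extended by the identity, sends $\mathcal W\cup\{\zeta_*\}$ into $\mathcal W$. We compose it with the homotopy of Definition \ref{def.cross}. By Stokes' theorem, we may integrate over the resulting cycle $\Lambda_\hbar$.

On this cycle, $\Re Z\geq c\hbar$ and $\Re\tilde Z\ge c\hbar$. Since $\dd\Psi(\zeta_*)=0$, we also have
\[ \Re\Psi(\Lambda_\hbar(x))\ge\Re\Psi(\zeta_*)+c|x-x_*|^2-C\hbar^2 . \]
Put $x=x_*+\hbar X$. By \eqref{eq.m}, the integrand is bounded by
\[ Ce^{-c|X|^2+C|X|}\,e^{-S_0/h+S_1/\sqrt h}\,m_1(s_*)\,m_2(\bar t_*). \]
For bounded $X$, \eqref{eq.m} also gives $a_1(s)=a_1(s_*)+O(\eps)m_1(s_*)$, and likewise for $a_2$.

The functions $\Re Z\circ\Lambda$ and $\Re\tilde Z\circ\Lambda$ are non-negative and vanish at $x_*$. So their differentials vanish there. The map $\dd\Lambda(x_*)$ is injective, because the minimum is non-degenerate. Hence the tangent plane of $\Lambda$ at $x_*$ is $\{Z,\tilde Z\in i\R\}$, and the real part of the Hessian of $\Psi$ is positive definite on it.

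By dominated convergence, it remains to show that the following model integral equals $\pm I(\varrho)$:
\[ \mathcal I=\iint_{Z,\tilde Z\in1+i\R}n(Z,\tilde Z)\,e^{-\frac14(s^2+t^2+2\varrho st)+i\xi_0(s-t)}\,\dd s\,\dd t . \]
Here $\delta=\delta_0$, the normals take their values at $\zeta_*$, and
\[ Z=-i\nu_1(s+\varrho t),\qquad \tilde Z=-i\nu_2^{-1}(t+\varrho s). \]
The quadratic form in the exponent comes from \eqref{eq.dPsi}.

3. We insert \eqref{eq.Lap}, which gives an absolutely convergent integral. Set $q_1=\nu_1\sigma_1$ and $q_2=-\sigma_2/\nu_2$, so that $\sigma_1\sigma_2=\varrho q_1q_2$. The total exponent is
\[ \mathcal F=-\tfrac14(s^2+t^2+2\varrho st)+i\xi_0(s-t)+\tfrac i2q_1(s+\varrho t)-\tfrac i2q_2(t+\varrho s)-\tfrac12\varrho q_1q_2 . \]
A direct computation shows that the two differential operators in $n$ replace $e^{\mathcal F}$ by
\[ (q_1+\xi_0+i\partial_s)(q_2+\xi_0-i\partial_t)\,e^{\mathcal F}. \]
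The derivatives in $s$ and $t$ integrate to zero. Completing the square gives
\[ \iint e^{\mathcal F}\dd s\,\dd t=\pm\frac{4\pi}{\sqrt{1-\varrho^2}}\exp\Big(-\frac{2\xi_0^2}{1-\varrho}-\frac{q_1^2+q_2^2}4-\xi_0(q_1+q_2)\Big). \]
The term in $q_1q_2$ has cancelled, so the remaining integral factorizes. By Definition \ref{def.cross}(1), $|\arg q_j|<\pi/4$, and we can rotate both rays to $\R_+$. Since
\[ \int_0^\infty(q+\xi_0)\,e^{-q^2/4-\xi_0q}q^{\delta_0-1}\dd q=-e^{\xi_0^2/2}f'(\xi_0), \]
we obtain $\mathcal I=\pm I(\varrho)$. This number is not zero. Indeed, $f'(\xi_0)\neq0$ because the last integrand is positive.
\end{proof}

\section{The geometric assumptions}\label{app.geo}

We call a perturbation of an obstacle small if the map $x\mapsto\gamma(Px)$ changes little, uniformly on a fixed strip. This strip is chosen narrower than $\tau(K)/P$, and wide enough to contain in its interior the homotopies and paths that are used.

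\begin{proof}[Proof of Theorem \ref{thm.ex}]
1. \emph{Stability.} The quotient $\Re\Psi_K/(s-s')^2$ is continuous and positive for $|s-s'|\le P/2$ on the closed strip. It remains so after perturbation. Assumption \ref{ass}, Definition \ref{def.acc} and the inequalities on $S_0$ are open conditions.

Consider an admissible crossing. We identify the parameter spaces by rescaling, and mark perturbed objects by a prime. The transversal zero $\zeta_*$ of $F=(Z,\tilde Z)$ moves to a zero $\zeta_*'$ of $F'$. There is a diffeomorphism $\mathcal J$, which is $C^2$-close to the identity and equal to it near the real torus, such that $F'\circ\mathcal J=F$ on a fixed neighborhood of $\zeta_*$.

We compose the homotopy with $\mathcal J$. It stays in $\mathcal W'\cup\{\zeta_*'\}$: near $\zeta_*$ by this identity, and elsewhere by compactness. The function $\Re\Psi'\circ\mathcal J\circ\Lambda$ is $C^2$-close to $\Re\Psi\circ\Lambda$, and it is critical at $x_*$ by \eqref{eq.dPsi}. So $x_*$ is still its unique non-degenerate minimum, and $\zeta_*'$ is admissible.

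2. \emph{Discs.} By scaling, take $R=1$. Let $L=2\cosh\tau_*$, $z_1=-\frac L2+e^{is}$ and $z_2=\frac L2-e^{it}$. Then
\[ Z=L-e^{is}-e^{it},\qquad \tilde Z=L-e^{-is}-e^{-it}. \]
The point $\zeta_*=(-i\tau_*,i\tau_*)$ is a crossing, with $\nu_1=e^{\tau_*}$, $\nu_2=-e^{-\tau_*}$ and $\varrho=e^{-2\tau_*}$. For $0\le y\le\tau_*$, the tori $\{\Im s=-y,\ \Im t=y\}$ lie in $\mathcal W\cup\{\zeta_*\}$. On the last one, \eqref{eq.dPsi} gives, for real $x,x'$,
\begin{align*}
2\Re\big(\Psi(s_*+x,t_*+x')-\Psi(\zeta_*)\big)&=2-\cos x-\cos x'+\varrho\Re\big((e^{-ix}-1)(e^{ix'}-1)\big)\\
&\ge(1-\varrho)(2-\cos x-\cos x').
\end{align*}
So the crossing is admissible for every $L>2$. Its action is
\[ S_0/B=\tfrac L4\sqrt{L^2-4}-\tau_* . \]
At $L=\frac92$ we have $S_0/B<3.09<3.125=\frac12(L-2)^2$. The inequality $S_0/B<\frac12(L-2)^2$ persists for larger $L$, since the derivatives satisfy $\frac12\sqrt{L^2-4}<L-2$. On the square lattice, $d'=\sqrt2L-2>\sqrt2\,d$, and so $S_{\rm err}=Bd^2/2$.

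By step 1, the obstacles $K(\eta_1,\eta_2)$ have admissible crossings and satisfy the inequalities on $S_0$ when $\eta_1$ is small. As $\eta_1\to0$, the points $s_*$ and $\bar t_*$ tend to points $\theta_*-i\tau_*$. Here $\theta_*$ is the direction of the other center, in the frame of the obstacle considered.

3. \emph{Accessibility.} The radius of curvature of $K(\eta_1,\eta_2)$ at the normal angle $\theta$ is $1+\eta_1(\cos3\theta+\eta_2\cos2\theta)$. So Assumption \ref{ass} holds. Since $Q$ is even, condition (1) of Definition \ref{def.acc} reads $0<|s_0|<\pi$. As $\eta_1\to0$ we have $s=\theta+O(\eta_1)$, and
\[ 3\xi_0Q/\eta_1\to2\sin^2(3\theta/2)+\eta_2(1-\cos2\theta) \]
locally uniformly in $\mathbb C$. Condition (2) is open, and it is unchanged when $Q$ is multiplied by a positive constant. It is therefore enough to find a path for the function $\sin^2(3\theta/2)$, starting on the branch for which $\varphi'(s_0)$ has the sign of $s_0$.

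Let $\theta_j\in\{0,\pm2\pi/3\}$ with $|\theta_*-\theta_j|\le\pi/4$. Take $s_0=\theta_j+x_0$, where $0<|x_0|<\pi/3$ and $x_0\theta_j\ge0$. On the required branch, $\varphi$ is a constant minus a positive multiple of
\[ v=\cos\big(3(\theta-\theta_j)/2\big). \]
The function $v$ maps the half-strip $\{|\Re\theta-\theta_j|<\pi/3,\ \Im\theta<0\}$ conformally onto $\{\Re v>0\}\setminus(0,1]$. It sends $s_0$ to one side of the slit. From either side of the slit, any point with $\Re v>1$ is reached by a polygonal path which avoids $v=1$ and along which $\Re v$ strictly increases. Since $\tau_*>1.45$, our target satisfies
\[ \Re v\ge\cos(3\pi/8)\cosh(3\tau_*/2)>1.7 . \]
This proves item (1) of the theorem. In item (2), the four directions are $\theta_*\in-\frac\pi{12}+\frac\pi2\Z$. Each of them is at distance $\pi/12$ or $\pi/4$ from $\frac{2\pi}3\Z$, so the same argument applies.
\end{proof}

\begin{thebibliography}{99}

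\bibitem{AA} K. Abou Alfa, \emph{Tunneling effect in two dimensions with vanishing magnetic fields}, arXiv:2212.04289.

\bibitem{BHR} V. Bonnaillie-No\"el, F. H\'erau and N. Raymond, \emph{Purely magnetic tunneling effect in two dimensions}, Invent. Math. 227 (2022).

\bibitem{BFG} K. Buck, C. L. Fefferman, J. G\'omez-Serrano, A. Hayat, J. Shapiro and M. I. Weinstein, \emph{Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant}, arXiv:2609.21078.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{FKSW} C. L. Fefferman, S.-Y. Kwon, J. Shapiro and M. I. Weinstein, \emph{Average lower bound on magnetic double-well tunneling with asymptotically large well separation}, arXiv:2610.26637.

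\bibitem{FSW22} C. L. Fefferman, J. Shapiro and M. I. Weinstein, \emph{Lower bound on quantum tunneling for strong magnetic fields}, SIAM J. Math. Anal. 54 (2022).

\bibitem{FSWa} C. L. Fefferman, J. Shapiro and M. I. Weinstein, \emph{Magnetic double-wells: absence of tunneling}, arXiv:2509.02857.

\bibitem{FSWb} C. L. Fefferman, J. Shapiro and M. I. Weinstein, \emph{Magnetic double-wells: lower bounds on tunneling}, arXiv:2511.13470.

\bibitem{FGMR} S. Fournais, Y. Guedes Bonthonneau, L. Morin and N. Raymond, \emph{Tunneling between magnetic wells in two dimensions}, arXiv:2502.17290.

\bibitem{FH06} S. Fournais and B. Helffer, \emph{Accurate eigenvalue asymptotics for the magnetic Neumann Laplacian}, Ann. Inst. Fourier 56 (2006).

\bibitem{FH} S. Fournais and B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.

\bibitem{FHK} S. Fournais, B. Helffer and A. Kachmar, \emph{Tunneling effect induced by a curved magnetic edge}, arXiv:2201.13423.

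\bibitem{FM} S. Fournais and L. Morin, \emph{Magnetic tunneling between disc-shaped obstacles}, arXiv:2411.12384.

\bibitem{FMR} S. Fournais, L. Morin and N. Raymond, \emph{Purely magnetic tunnelling between radial magnetic wells}, preprint, 2023.

\bibitem{F} R. L. Frank, \emph{On the tunneling effect for magnetic Schr\"odinger operators in antidot lattices}, Asymptot. Anal. 48 (2006).

\bibitem{HK} B. Helffer and A. Kachmar, \emph{Quantum tunneling in deep potential wells and strong magnetic field revisited}, arXiv:2208.13030.

\bibitem{HS84} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984).

\bibitem{HS87} B. Helffer and J. Sj\"ostrand, \emph{Effet tunnel pour l'\'equation de Schr\"odinger avec champ magn\'etique}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 14 (1987).

\bibitem{HoS} K. Hornberger and U. Smilansky, \emph{The boundary integral method for magnetic billiards}, J. Phys. A 33 (2000).

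\bibitem{M} L. Morin, \emph{Tunneling effect between radial electric wells in a homogeneous magnetic field}, Lett. Math. Phys. 114 (2024).

\bibitem{O} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{SW} J. Shapiro and M. I. Weinstein, \emph{Tight-binding reduction and topological equivalence in strong magnetic fields}, Adv. Math. 403 (2022).

\bibitem{W} M. Wilkinson, \emph{Tunnelling between tori in phase space}, Physica D 21 (1986).

\end{thebibliography}

\end{document}
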